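# The supremum of an arbitrary Lévy process: two-sided bounds with absolute constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśnicki, Małecki and Ryznar proved that the supremum $M_t$ of a Lévy process satisfies $\mathbf P(M_t<x)\approx\min(1,\kappa(1/t,0)V(x))$ under scaling assumptions on the ladder exponent $\kappa$. We show that after multiplication by $\mathbf P(X_t\le x)$ the estimate holds for every Lévy process, with absolute constants. The upper bound requires either a logarithmic factor, which is optimal, or a slightly earlier time. For spectrally negative processes it requires neither. We deduce a necessary and sufficient condition for the original estimate. We also express the bounds through the one-dimensional distributions and through the characteristic exponent.

## 1. Introduction

Let $X$ be a real Lévy process with $X_0=0$, not identically zero, and write $\mathbf Ee^{iuX_t}=e^{-t\Psi(u)}$. Put $\Psi^*(r)=\sup_{|u|\le r}|\Psi(u)|$, $M_t=\sup_{s\le t}X_s$ and $\tau_x=\inf\{s:X_s>x\}$. The ascending ladder process $(L^{-1},H)$ is a possibly killed bivariate subordinator with Laplace exponent

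$$\kappa(q,\lambda)=\exp\int_0^\infty\!\!\int_{[0,\infty)}(e^{-s}-e^{-qs-\lambda y})\,\mathbf P(X_s\in dy)\,\frac{ds}s .$$

Let $V(x)=\int_0^\infty\mathbf P(H_s\le x)\,ds$. For $t>0$ and $x\ge0$ define

$$F(t,x)=\mathbf P(M_t\le x),\qquad p(t,x)=\mathbf P(X_t\le x),$$

$$Q(t,x)=\min\{1,\kappa(1/t,0)V(x)\},\qquad A(t,x)=\frac{\mathbf E[\tau_x\wedge t]}t=\frac1t\int_0^tF(s,x)\,ds .$$

We omit the arguments when they are $(t,x)$. The notation $f\asymp g$ means that $f/g$ lies between two positive absolute constants. Versions of our results for $\mathbf P(M_t<x)$ follow by taking left limits in $x$.

### 1.1 Previous results

Kwaśnicki, Małecki and Ryznar [KMR, Theorem 3.1] proved that

$$\min\{C_1,\;C_2(\kappa,t)\,\kappa(1/t,0)V(x)\}\le F\le\tfrac e{e-1}\,Q .\tag{1}$$

Their lower bound assumes that $\int_1^\infty\kappa(z,0)z^{-2}dz<\infty$ and that $\kappa(z,0)/z$ is unbounded near $0$. This excludes every process that drifts to $+\infty$, and every process of bounded variation with positive drift. Even when (1) applies, $C_2(\kappa,t)$ can degenerate with $t$. They obtain comparability of $F$ and $Q$ under upper scaling conditions on $\kappa(\cdot,0)$, with constants depending on $\kappa$ [KMR, Corollary 3.2].

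Later work made (1) explicit in special classes.

- Bogdan, Grzywny and Ryznar [BGR, Proposition 2.6] proved $F\asymp\min\{1,(t\Psi^*(1/x))^{-1/2}\}$ for all symmetric processes that are not compound Poisson. This extends [KMR, Theorem 4.6].
- Grzywny [G, Theorem 6] treated centred processes for which $\operatorname{Re}\Psi$ has lower scaling of order greater than $1$.

Outside the scaling regime there are asymptotic results at a fixed level. For processes drifting to $+\infty$, Denisov and Shneer [DS] proved $F(t,x)\sim c(x)\mathbf P(X_t\le0)/t$ as $t\to\infty$, under conditions of subexponential type. Berger [Be] studied ladder times of random walks in the Cauchy domain of attraction. To my knowledge, no two-sided estimate uniform in $t$ and $x$ was known for all Lévy processes.

### 1.2 New results

**Theorem 1.** *For every Lévy process and all $t>0$, $x\ge0$,*

$$\tfrac14\,p\,A\;\le\;F\;\le\;p\,A\,\log\frac ep ,\tag{2}$$

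*where the right side is $0$ if $p=0$. Moreover, for every $\theta\in(0,1)$,*

$$F(t,x)\le\frac{80}{\theta(1-\theta)^2}\;p(\theta t,x)\,A(t,x).\tag{3}$$

The factor $A$ can always be evaluated up to absolute constants.

**Theorem 2.** *For every Lévy process and all $t,x>0$,*

$$\tfrac12\,Q\le A\le\tfrac e{e-1}\,Q,\tag{4}$$

$$A\asymp\exp\Big(-\int_0^t\mathbf P(X_s>x)\,\frac{ds}s\Big),\tag{5}$$

$$A\asymp\frac1{\sqrt{1+t\Psi^*(1/x)}}\,\exp\Big(\frac1\pi\int_{0}^{1/x}\arg\big(1+t\Psi(u)\big)\frac{du}u\Big).\tag{6}$$

*The last integral converges as an improper integral at $0$.*

The comparison (4) is close to arguments in [KMR]. Combined with Theorem 1, it gives the following version of (1), which has no hypotheses.

**Corollary 3.** *For every Lévy process and all $t,x>0$,*

$$\boxed{\ \tfrac18\,p\,Q\;\le\;\mathbf P(M_t\le x)\;\le\;\tfrac e{e-1}\,Q\,\min\Big\{p\log\frac ep,\ 640\,p(t/2,x)\Big\}.\ }\tag{7}$$

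*Consequently, $F$ and $Q$ are uniformly comparable on a family of triples $(X,t,x)$ if and only if $p$ is bounded away from zero on that family. For a fixed process and any set $J\subset(0,\infty)$, they are comparable for $t\in J$, $x>0$ if and only if*

$$\inf_{t\in J}\mathbf P(X_t\le0)>0.$$

Indeed, (7) follows from (2), (3) with $\theta=1/2$, and (4). The two criteria follow because $p\log(e/p)\to0$ as $p\to0$, and $p(t,x)\downarrow p(t,0)$ as $x\downarrow0$.

Theorem 1 also shows that $F$ has exact order $pA$ wherever $p(t/2,x)/p(t,x)$ is bounded. Since $F\le p$, the same holds wherever $A$ is bounded below. For spectrally negative processes it holds everywhere, including the large deviation regime.

**Theorem 4.** *Suppose that $X$ has no positive jumps and its paths are not monotone. For $q>0$ let $\Phi(q)$ be the positive root of $\log\mathbf Ee^{\lambda X_1}=q$. Then for all $t,x>0$,*

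$$\tfrac17\,p\,\min\{1,x\Phi(1/t)\}\le F\le1400\,p\,\min\{1,x\Phi(1/t)\}.$$

For general processes the logarithm in (2) cannot be removed. Section 5 shows that both sides of (2) have optimal order and that the constant $1$ on the right is optimal. We do not claim that $1/4$ is optimal. Section 5 also shows that the lower bound in (7) is at least as strong as the one in (1), up to an absolute factor.

For symmetric $X$ we have $p\ge1/2$ and the integral in (6) vanishes, so we recover the estimate of [BGR].

## 2. Proof of Theorem 1

We first prove the theorem for arbitrary random walks. Let $\xi_1,\xi_2,\dots$ be i.i.d. real random variables. Put $S_k=\xi_1+\dots+\xi_k$, $S_0=0$ and $\bar S_k=\max_{0\le j\le k}S_j$. Fix $x\ge0$ and write

$$f_k=\mathbf P(\bar S_k\le x),\qquad p_k=\mathbf P(S_k\le x),\qquad a_n=\sum_{k=0}^{n-1}f_k .$$

**Proposition 5.** *For all $n\ge1$,*

$$\frac14\,p_n\,\frac{a_n}n\le f_n\le p_n\,\frac{a_n}n\,\log\frac e{p_n}.\tag{8}$$

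*If $1\le l<n$ and $\theta=l/n$, then*

$$f_n\le\frac{80}{\theta(1-\theta)^2}\,p_l\,\frac{a_n}n.\tag{9}$$

Both halves of (8) use cyclic shifts, the classical device behind ballot theorems (see [Sp], [Ka]). For $1\le k\le n$ let

$$E_k=\Big\{\max_{k\le j\le n}(S_j-S_k)\le x,\quad S_n-S_k+\bar S_k\le x\Big\}.$$

This is the event that the walk with steps $\xi_{k+1},\dots,\xi_n,\xi_1,\dots,\xi_k$ never exceeds $x$. Hence

$$\mathbf P(E_k)=f_n,\qquad E_k\subset\{S_n\le x\}.\tag{10}$$

### 2.1 The lower bound in (8)

All the quantities are right-continuous in $x$, so we may assume $x>0$. Define the weights

$$w_k=\min\{1,(\bar S_k-\bar S_{k-1})/x\}.$$

*Step 1: a pathwise inequality.* We claim that

$$\mathbf 1\{S_n\le x\}\le\mathbf 1\{\bar S_n\le x\}+\sum_{k=1}^{n-1}w_k\mathbf 1_{E_k}.\tag{11}$$

It suffices to consider $S_n\le x<\bar S_n$. Let $k_0$ be the least index with $\bar S_{k_0}\ge\bar S_n-x$. Then $k_0\ge1$ and $\bar S_n-\bar S_{k_0-1}>x$, so $\sum_{k=k_0}^nw_k\ge1$. Also $w_n=0$, because $S_n<\bar S_n$.

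If $k_0\le k<n$ and $w_k>0$, then $S_k=\bar S_k\ge\bar S_n-x$. Together with $S_n\le x$, this shows that $E_k$ occurs. So (11) holds.

*Step 2: negative correlation.* Since

$$\bar S_k-\bar S_{k-1}=\Big(\min_{0\le j<k}(S_k-S_j)\Big)^+,$$

the weight $w_k$ is nondecreasing in each of $\xi_1,\dots,\xi_k$. The conditional probability $\mathbf P(E_k\mid\xi_1,\dots,\xi_k)$ is a nonincreasing function of $\bar S_k$, and hence of each of $\xi_1,\dots,\xi_k$.

The Harris inequality states that a bounded coordinatewise nondecreasing function and a bounded coordinatewise nonincreasing function of independent real variables have nonpositive covariance (see [EPW]). Thus $\mathbf E[w_k\mathbf 1_{E_k}]\le f_n\,\mathbf Ew_k$, and (11) gives

$$p_n\le f_n\Big(1+\mathbf E\sum_{k=1}^{n-1}w_k\Big).\tag{12}$$

*Step 3: the total weight.* Let $\sigma_0=0$ and

$$\sigma_j=\min\{k>\sigma_{j-1}:S_k-S_{\sigma_{j-1}}>x\},$$

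with $\min\emptyset=\infty$. Let $N=\min\{j:\sigma_j\ge n\}$, so that $N\le n$.

By induction, $\bar S_{\sigma_j}=S_{\sigma_j}$ whenever $\sigma_j<\infty$. Hence the weights with $\sigma_{j-1}<k<\sigma_j$ sum to at most $1$. Each index in $\{1,\dots,n-1\}$ lies in one of the first $N$ such gaps or is one of $\sigma_1,\dots,\sigma_{N-1}$. Therefore $1+\sum_{k<n}w_k\le2N$.

Now $\mathbf E[\sigma_1\wedge n]=a_n$ and $\{N\ge j\}=\{\sigma_{j-1}<n\}$. The strong Markov property gives the standard renewal bound (cf. [Er])

$$a_n\,\mathbf EN=\mathbf E\sum_{j=1}^N\big((\sigma_j-\sigma_{j-1})\wedge n\big)\le\mathbf E\sigma_{N-1}+n\le2n .$$

By (12), $p_n\le4nf_n/a_n$. ∎

### 2.2 The upper bound in (8)

Since $f_n\le p_n$, we may assume $p_n>0$. For $0\le m<n$ let

$$R_m=\max_{n-m\le j\le n}(S_j-S_{n-m}),$$

and let $T=\#\{0\le m<n:R_m\le x\}$. The variable $R_m$ has the law of $\bar S_m$, so $\mathbf ET=a_n$. Since $E_k\subset\{R_{n-k}\le x\}$, (10) gives

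$$nf_n=\sum_{k=1}^n\mathbf P(E_k)\le\mathbf E[T;\,S_n\le x].\tag{13}$$

We bound the tail of $T$ by a restarting argument of Khas'minskii type. The sequence $R$ is a Markov chain, with $R_0=0$ and $R_{m+1}=(R_m+\xi_{n-m})^+$.

Fix an integer $j\ge0$. On $\{T>j\}$, restart the chain from $0$ at its $(j+1)$-st visit to $[0,x]$, using the same subsequent steps. The restarted chain stays at or below the original one. It therefore makes at least $T-j$ visits to $[0,x]$ before time $n$, counting the initial visit. Its conditional expected number of visits is at most $a_n$. Hence

$$\mathbf E(T-j)^+\le a_n\mathbf P(T>j).$$

For real $u\ge0$ put $h(u)=\mathbf E(T-u)^+=\int_u^\infty\mathbf P(T>v)\,dv$. Taking $j=\lfloor u\rfloor$ gives

$$h(u)\le a_n\mathbf P(T>u)=-a_nh'(u)\quad\text{for a.e. }u.$$

Since $h(0)=a_n$, we get $h(u)\le a_ne^{-u/a_n}$. By (13),

$$nf_n\le up_n+a_ne^{-u/a_n}.$$

The choice $u=a_n\log(1/p_n)$ completes the proof. ∎

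### 2.3 Proof of (9)

The next lemma is a form of the stick-breaking representation of the maximum (cf. [GM]). We derive it from Spitzer's identity.

**Lemma 6.** *For $1\le m\le n$ we have $f_n\le\frac1m\sum_{k=0}^{m-1}f_k\,p_{n-k}$.*

*Proof.* Let $\mu_k$ and $\nu_k$ be the laws of $\bar S_k$ and $S_k^+$. Spitzer's identity [Sp] states that

$$\sum_{n\ge0}r^n\mathbf Ee^{-\lambda\bar S_n}=\exp\sum_{k\ge1}\frac{r^k}k\mathbf Ee^{-\lambda S_k^+}\qquad(|r|<1,\ \lambda\ge0).$$

Differentiating in $r$ and comparing coefficients gives

$$n\mu_n=\sum_{j=0}^{n-1}\mu_j*\nu_{n-j}.\tag{14}$$

For measures on $[0,\infty)$, write $\mu\preceq\mu'$ if $\mu[0,y]\le\mu'[0,y]$ for all $y$. This relation is preserved by sums and convolutions. Since $(a+b)^+\le a^++b^+$, we have $\nu_i*\nu_j\preceq\nu_{i+j}$.

Fix $m$, and for $n\ge m$ put $\rho_n=\frac1m\sum_{k<m}\mu_k*\nu_{n-k}$. We prove $\mu_n\preceq\rho_n$ by induction on $n$. The case $n=m$ is (14). For $m\le j<n$, the induction hypothesis gives

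$$\mu_j*\nu_{n-j}\preceq\rho_j*\nu_{n-j}\preceq\rho_n.$$

So (14) yields $n\mu_n\preceq m\rho_n+(n-m)\rho_n$, which completes the induction. Finally, $(\mu_k*\nu_{n-k})[0,x]\le f_kp_{n-k}$. ∎

We use a standard fourth moment inequality. If $\mathbf EZ=0$ and $0<\mathbf EZ^4<\infty$, then

$$\mathbf P(Z\le0)\ge\frac{(\mathbf EZ^2)^2}{4\,\mathbf EZ^4}.\tag{15}$$

Indeed, $(\mathbf EZ^2)^3\le(\mathbf E|Z|)^2\,\mathbf EZ^4$ by Hölder's inequality, and $(\mathbf E|Z|)^2=4(\mathbf EZ^-)^2\le4\,\mathbf EZ^2\,\mathbf P(Z\le0)$.

The following lemma is a weak inequality of Manickam–Miklós–Singhi type.

**Lemma 7.** *If $1\le l<j$ and $v=\frac lj(1-\frac lj)$, then $p_l\ge vp_j/20$.*

*Proof.* Let $I$ be a uniform $l$-element subset of $\{1,\dots,j\}$, independent of the walk. Put $y_i=\xi_i-S_j/j$ and $Z=\sum_{i\in I}y_i$. Then $\frac ljS_j+Z=\sum_{i\in I}\xi_i$ has the law of $S_l$. This sum is at most $x$ when $S_j\le x$ and $Z\le0$. So it suffices to prove $\mathbf P(Z\le0)\ge v/20$ conditionally on the steps.

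Let $D=\sum_{i\le j}y_i^2$. If $D=0$, then $Z=0$. Otherwise $\mathbf EZ=0$ and

$$\mathbf EZ^2=\frac{l(j-l)}{j(j-1)}D\ge vD.$$

Let $\alpha=\min(l,j-l)/j\le\frac12$. Since $\sum y_i=0$, one of $\pm Z$ is the sum of a sample of size $\alpha j$ drawn without replacement. The expectation of a convex function of such a sum is at most its value for sampling with replacement [H, Theorem 4]. Therefore

$$\mathbf EZ^4\le\alpha\sum y_i^4+3\alpha^2D^2\le\alpha(1+3\alpha)D^2\le5vD^2 .$$

Now apply (15). ∎

To prove (9), take $m=\lceil(n-l)/2\rceil$ in Lemma 6. For $0\le k<m$, the index $j=n-k$ satisfies $l/j\ge\theta$ and $1-l/j\ge(1-\theta)/2$. Lemma 7 then gives

$$p_{n-k}\le\frac{40\,p_l}{\theta(1-\theta)}.$$

Since $\sum_{k<m}f_k\le a_n$ and $m\ge(1-\theta)n/2$, inequality (9) follows. ∎

### 2.4 Passage to continuous time

Apply Proposition 5 to $S_k=X_{kt/n}$ with $n=2^i$. Then $p_n=p(t,x)$.

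Fix $s\in(0,t]$. The path is right-continuous, and almost surely continuous at $s$. So its maximum over the grid points in $[0,s]$ increases almost surely to $M_s$ as $i\to\infty$. Hence $f_{\lfloor ns/t\rfloor}\downarrow F(s,x)$ for every $x\ge0$. It follows that $f_n\to F(t,x)$ and

$$\frac{a_n}n=\frac1t\int_0^tf_{\lfloor ns/t\rfloor}\,ds\to A(t,x).$$

This proves (2), and (3) for dyadic $\theta$.

For general $\theta$, take dyadic $\theta_i\to\theta$. Stochastic continuity and the portmanteau theorem give $\limsup_ip(\theta_it,x)\le p(\theta t,x)$, so (3) follows. ∎

The same argument applied to Lemma 7 gives

$$p(t,x)\le\frac{20}{\theta(1-\theta)}\,p(\theta t,x),\qquad0<\theta<1.\tag{16}$$

## 3. Proof of Theorem 2

Fix $t,x>0$ and put $q=1/t$. Let $\zeta$ be an exponential time with mean $t$, independent of $X$.

We use the Wiener–Hopf factorization ([B, Chapter VI], [Sa, Section 45]). It states that $M_\zeta$ and $M_\zeta-X_\zeta$ are independent, that the latter has the law of $\sup_{s\le\zeta}(-X_s)$, and that

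$$\phi_+(\lambda):=\frac1{\mathbf Ee^{-\lambda M_\zeta}}=\frac{\kappa(q,\lambda)}{\kappa(q,0)}=\exp\int_{(0,\infty)}(1-e^{-\lambda y})\,\nu(dy).\tag{17}$$

Here $\nu(dy)=\int_0^\infty e^{-qs}\mathbf P(X_s\in dy)\,ds/s$. Let $\phi_-$ be the corresponding function for $-X$.

Put $B=\mathbf P(M_\zeta\le x)=\int_0^\infty e^{-u}F(ut,x)\,du$. Then

$$(1-e^{-1})A\le B\le A.\tag{18}$$

Both inequalities use that $F(\cdot,x)$ is nonincreasing. The first is Chebyshev's integral inequality on $[0,1]$. The second holds because a standard exponential variable stochastically dominates a uniform variable on $[0,1]$.

The strong Markov property and the lack of memory of $\zeta$ give $\mathbf P(M_\zeta>jx)\ge(1-B)^j$ for integers $j\ge1$. Thus $\mathbf P(M_\zeta\le jx)\le jB$, and

$$e^{-1}B\le\mathbf Ee^{-M_\zeta/x}=\int_0^\infty e^{-u}\mathbf P(M_\zeta\le ux)\,du\le B\int_0^\infty e^{-u}\lceil u\rceil\,du\le2B.$$

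Therefore

$$A\asymp B\asymp1/\phi_+(1/x).\tag{19}$$

### 3.1 Proof of (4)

Put $c=\kappa(q,0)$. Inverting the Laplace transform in (17), as in [KMR, (3.2)], gives

$$B=c\int_0^\infty\mathbf E\big[e^{-qL_s^{-1}};H_s\le x\big]\,ds\le cV(x).$$

So $B\le Q$.

Let $\Pi$ be the Lévy measure of the ladder process and $d$ the drift of $H$. Then

$$\kappa(q,\lambda)-c=d\lambda+\int(1-e^{-\lambda y})e^{-qs}\,\Pi(ds,dy).\tag{20}$$

This is the exponent of a subordinator $H'$ obtained from $H$ by removing the killing and thinning the jumps. We can couple the two so that $H'\le H$, where $H=\infty$ after killing.

Let $\epsilon$ be an independent exponential time of rate $c$. By (17), $M_\zeta$ has the law of $H'_\epsilon$. Hence $B\ge b:=\mathbf P(H_\epsilon\le x)$. Splitting the integral defining $V(x)$ at time $\epsilon$ gives

$$V(x)\le b/c+bV(x).$$

Since $X\not\equiv0$, $V(x)$ is finite. Therefore $B\ge cV(x)/(1+cV(x))\ge Q/2$. Now (4) follows from (18). ∎

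### 3.2 Proof of (5)

By (17), $M_\zeta$ is distributed as the sum of the points of a Poisson process with intensity $\nu$. Hence $B\le e^{-\nu(x,\infty)}$.

By (20), $\phi_+$ is concave and positive, so

$$\int\lambda ye^{-\lambda y}\,\nu(dy)=\frac{\lambda\phi_+'(\lambda)}{\phi_+(\lambda)}\le1.$$

For $0\le u\le1$ we have $1-e^{-u}\le(e-1)ue^{-u}$. Taking $\lambda=1/x$ in (17) therefore gives

$$\log\phi_+(1/x)\le\nu(x,\infty)+e-1.$$

By (19), $A\asymp e^{-\nu(x,\infty)}$. Finally,

$$\Big|\nu(x,\infty)-\int_0^t\mathbf P(X_s>x)\frac{ds}s\Big|\le\int_0^\infty\big|e^{-u}-\mathbf 1_{\{u<1\}}\big|\frac{du}u\le2.$$

This proves (5). ∎

### 3.3 Proof of (6)

The Wiener–Hopf factorization gives

$$1+t\Psi(u)=\phi_+(-iu)\,\phi_-(iu).\tag{21}$$

We estimate the product and the ratio of $\phi_+(r)$ and $\phi_-(r)$ for $r>0$.

Let $\phi$ be either factor. By (20), $\phi$ is holomorphic for $\operatorname{Re}z>0$ and continuous up to the imaginary axis, with $\phi(0)=1$ and $\operatorname{Re}\phi\ge1$. For $\operatorname{Re}w\ge0$ we have

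$$|1-e^{-w}|\le\min(|w|,2)\le3(1-e^{-|w|}).$$

Hence $|\phi(z)|\le3\phi(|z|)$.

*The product.* Let $|u|\le r$. Since $\operatorname{Re}\Psi\ge0$, (21) gives

$$1+t|\Psi(u)|\le\sqrt2\,|1+t\Psi(u)|\le9\sqrt2\,\phi_+(r)\phi_-(r).$$

For the reverse bound, note that $\log|\phi|$ is nonnegative, harmonic, continuous up to the boundary and of logarithmic growth. It is therefore the Poisson integral of its boundary values. Thus

$$\log\big(\phi_+(r)\phi_-(r)\big)=\frac2\pi\int_0^\infty\frac{\log|1+t\Psi(ru)|}{1+u^2}\,du .$$

The function $\sqrt{|\Psi|}$ is subadditive, as for every characteristic exponent. So $|1+t\Psi(ru)|\le(1+u)^2(1+t\Psi^*(r))$. Altogether,

$$\phi_+(r)\phi_-(r)\asymp1+t\Psi^*(r).\tag{22}$$

*The ratio.* Put $\vartheta(u)=\arg\phi(iu)$. This function is odd, continuous and bounded by $\pi/2$. The bounded harmonic function $\arg\phi$ is its Poisson integral, so the Cauchy–Riemann equations give

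$$(\log\phi)'(r)=\frac2\pi\int_0^\infty\frac{2ru}{(r^2+u^2)^2}\,\vartheta(u)\,du .$$

Let $k(u)=\frac u{1+u^2}-\frac1u\mathbf 1_{\{u>1\}}$, so that $\int_0^\infty|k(u)|\,du=\log2$. Integrating from $\varepsilon$ to $r$ gives

$$\begin{aligned}\log\frac{\phi(r)}{\phi(\varepsilon)}&=\frac2\pi\int_0^\infty\Big(\frac u{\varepsilon^2+u^2}-\frac u{r^2+u^2}\Big)\vartheta(u)\,du\\&=\frac2\pi\int_\varepsilon^r\vartheta(u)\frac{du}u+\frac2\pi\int_0^\infty k(u)\big(\vartheta(\varepsilon u)-\vartheta(ru)\big)\,du .\end{aligned}$$

Let $\varepsilon\downarrow0$. By dominated convergence, the improper integral $\frac2\pi\int_0^r\vartheta(u)\,du/u$ exists and differs from $\log\phi(r)$ by at most $\log2$.

By (21), $\arg(1+t\Psi(u))=\arg\phi_-(iu)-\arg\phi_+(iu)$. Hence

$$\frac{\phi_-(r)}{\phi_+(r)}\asymp\exp\Big(\frac2\pi\int_0^r\arg(1+t\Psi(u))\frac{du}u\Big).\tag{23}$$

Divide (23) by (22), take square roots, and apply (19) with $r=1/x$. ∎

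## 4. Proof of Theorem 4

We use two classical facts about spectrally negative processes [B, Section VII.1]. The first is $\mathbf Ee^{-q\tau_y}=e^{-y\Phi(q)}$, with $\Phi$ positive and concave. The second is Kendall's identity

$$s\,\mathbf P(\tau_y\in ds)\,dy=y\,\mathbf P(X_s\in dy)\,ds\qquad(s,y>0).\tag{24}$$

Together they give

$$\int_0^\infty e^{-qs}\mathbf P(X_s\in dy)\,ds=\Phi'(q)e^{-y\Phi(q)}dy\le\frac{\Phi(q)}q\,dy\qquad(y>0).\tag{25}$$

Here $B=1-e^{-x\Phi(1/t)}$. The lower bound of Theorem 4 therefore follows from (2) and (18), since $(1-e^{-1})/4>1/7$.

The upper bound needs a one-sided deviation estimate, in the spirit of Feige's inequality [Fe].

**Lemma 8.** *If $t<s\le2t$, then $\mathbf P(X_t\le\frac tsX_s\mid X_s)\ge1/128$ almost surely.*

*Proof.* Put $\alpha=1-t/s\in(0,\frac12]$. Let $\beta_1\ge\beta_2\ge\dots$ be the absolute sizes of the jumps on $(0,s]$, with ties ordered at random. Let $\eta_j$ indicate that the $j$-th of these jumps occurs in $(t,s]$. If there are finitely many jumps, pad $(\beta_j)$ with zeros and $(\eta_j)$ with independent Bernoulli$(\alpha)$ variables.

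Condition on $(\beta_j)$ and on the value at time $s$ of the Brownian component. These data determine $X_s$. By the Lévy–Itô decomposition,

$$\tfrac tsX_s-X_t=G+\sum_j\beta_j(\alpha-\eta_j).$$

Under the conditioning, $G$ is centred Gaussian (possibly zero), the $\eta_j$ are i.i.d. Bernoulli$(\alpha)$ and independent of $G$, and $\sum\beta_j^2<\infty$.

Let $k=\lceil1/\alpha\rceil$. The event $\eta_1=\dots=\eta_k=0$ has probability at least $(1-\alpha)^{1+1/\alpha}\ge1/8$. On this event the first $k$ terms of the series sum to at least $\beta_k$.

The remainder $Z=G+\sum_{j>k}\beta_j(\alpha-\eta_j)$ is centred and independent of this event. If $v$ is its variance, then $\mathbf EZ^4\le3v^2+\beta_k^2v$. There are two cases.

- If $v\le\beta_k^2$, Cantelli's inequality gives $\mathbf P(Z\ge-\beta_k)\ge1/2$.
- If $v>\beta_k^2$, then (15) applied to $-Z$ gives $\mathbf P(Z\ge0)\ge1/16$.

In both cases the whole sum is nonnegative with probability at least $1/128$. ∎

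Let $J=(x,x+\delta]$ with $\delta>0$. We have $F(t,y)-F(2t,y)\le\mathbf P(t\le\tau_y\le2t)$. By (24) and then Lemma 8,

$$\begin{aligned}\int_J\big(F(t,y)-F(2t,y)\big)\,dy&\le\frac{x+\delta}t\int_t^{2t}\mathbf P(X_s\in J)\,ds\\&\le128\,\frac{x+\delta}t\int_t^{2t}\mathbf P(X_s\in J,\ X_s-X_t>0)\,ds .\end{aligned}$$

The last event forces $X_t\le x+\delta$. Conditioning on $X_t$ and using (25) with $q=1/t$, we see that the last integral is at most

$$p(t,x+\delta)\cdot e\,t\,\Phi(1/t)\,\delta.$$

Divide by $\delta$ and let $\delta\downarrow0$. By right-continuity in $x$,

$$F(t,x)\le F(2t,x)+128e\,x\Phi(1/t)\,p(t,x).$$

Next apply (3) at time $2t$ with $\theta=1/2$. Since $A(2t,x)\le A(t,x)$, (18) gives

$$F(2t,x)\le640\,p(t,x)A(t,x)\le\tfrac{640e}{e-1}\,x\Phi(1/t)\,p(t,x).$$

Finally, $128e+640e/(e-1)<1400$ and $F\le p$. This proves Theorem 4. ∎

## 5. Optimality and comparison

### 5.1 Both sides of (2) have optimal order

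Take $t=1$, and let $N$ be a Poisson process of rate $\lambda$.

*The lower bound.* Let $X_s=s-N_s$ and $0<x<1$. Then

$$p=1-e^{-\lambda},\qquad F=1-e^{-\lambda x},\qquad A=x+(1-x)(1-e^{-\lambda x}).$$

Every pair $(p,A)\in(0,\frac12]\times(0,1)$ arises in this way, and for such pairs $F\le\lambda x\le2pA$. For $p\ge\frac12$ the two sides of (2) are already comparable.

*The upper bound.* Let $X_s=W_{ms}-ms+m^2N_s$, where $W$ is an independent standard Brownian motion. Fix $x>0$ and let $m\to\infty$. The variable $\sup_{s\ge0}(W_s-s)$ is exponential with rate $2$. Hence, for every $s>0$,

$$p(s,x)\to e^{-\lambda s},\qquad F(s,x)\to(1-e^{-2x})e^{-\lambda s}.$$

Writing $p_0=e^{-\lambda}$, we obtain

$$p\to p_0,\qquad\frac F{pA}\to\frac{\log(1/p_0)}{1-p_0}.$$

This limit is at least $\frac12\log(e/p_0)$ for every $p_0\in(0,1)$. It is asymptotic to $\log(e/p_0)$ as $p_0\to0$. So neither the logarithm nor the constant $1$ in (2) can be improved. In particular, (3) fails at $\theta=1$ for every finite constant.

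### 5.2 The lower bound in (7) dominates the one in (1)

In [KMR], $C_2(\kappa,t)=zt/(2e)$. Here, with $g(w)=\kappa(w,0)/w$, the number $z\in(0,1/t)$ solves

$$g(z)=\frac{4e^2}{e-1}\int_{1/t}^\infty\frac{\kappa(w,0)}{w^2}\,dw .$$

The integral is at least $g(1/t)$. Frullani's formula therefore gives

$$2.8\le\log\frac{g(z)}{g(1/t)}=\int_0^\infty(e^{-zs}-e^{-s/t})\,\mathbf P(X_s<0)\,\frac{ds}s .$$

The range $s\le2t$ contributes at most $2$. For $s>2t$, (16) gives $p(s,0)\le40(s/t)\,p(t,0)$, so this range contributes at most $40\,p(t,0)/(zt)$. Hence $zt\le50\,p(t,0)$, and $C_2(\kappa,t)\le10\,p(t,x)$.

If $Q<1$, the lower bound in (1) is thus at most $10\,pQ$. If $Q=1$, it is at most $F\le p=pQ$. In either case it is at most $80$ times the lower bound in (7).

### 5.3 An example beyond the scaling regime

Consider the asymmetric Cauchy process with $\Psi(u)=|u|+ibu\log|u|$, where $0<b<2/\pi$. In this subsection constants depend on $b$. We show that, for all sufficiently large $t$ and uniformly in $2\le x\le\frac b4t\log t$,

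$$\mathbf P(M_t\le x)\asymp\frac x{t\log^2t}\Big(\frac{\log t}{\log x}\Big)^{\frac12+\frac1{\pi b}}.\tag{26}$$

The variable $X_t$ has the law of $tX_1+bt\log t$, and $\mathbf P(X_1\le-y)\asymp1/(1+y)$ for $y\ge0$. So in this range $p(t,x)\asymp p(t/2,x)\asymp1/\log t$. Theorem 1 gives $F\asymp A/\log t$.

To compute $A$, put $\ell=\log(1/u)$ and $u_0=1/(t\log t)$. For $0<u\le\frac12$,

$$\arg(1+t\Psi(u))=-\arctan\frac{btu\ell}{1+tu}=-\frac\pi2+\frac1{b\ell}+O\Big(\frac1{\ell^3}+\frac1{tu\ell}\Big).$$

By the first expression, the interval $(0,u_0)$ contributes $O(1)$ to the integral in (6). The error term in the second expression contributes $O(1)$ on $(u_0,1/x)$. Also $1+t\Psi^*(1/x)\asymp t(\log x)/x$. Hence (6) gives

$$A\asymp\Big(\frac x{t\log x}\Big)^{1/2}\Big(\frac x{t\log t}\Big)^{1/2}\Big(\frac{\log t}{\log x}\Big)^{1/(\pi b)},$$

which proves (26). Throughout this range, the upper bound in (1) is too large by a factor of order $\log t$.

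For $x>\frac b4t\log t$, monotonicity in $x$ gives $A\asymp1$, so $F\asymp p$.
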